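\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\proba}{\mathbb P}
\newcommand{\esp}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\calR}{\mathcal R}
\newcommand{\calM}{\mathcal M}
\newcommand{\calF}{\mathcal F}
\newcommand{\calH}{\mathcal H}
\newcommand{\SM}{{\rm SM}}
\newcommand{\Leb}{{\rm Leb}}
\newcommand{\ind}[1]{{\bf 1}_{\{#1\}}}
\newcommand{\weakto}{\Rightarrow}
\newcommand{\eqd}{\stackrel d=}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Coro}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Assump}[Thm]{Assumption}
\numberwithin{equation}{section}

\begin{document}\sloppy

\title[Universal phase transitions for aggregations]{Universal phase transitions for Choquet random sup-measures with aggregations}
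\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many large terms can aggregate in an extremal limit of a stationary symmetric $\alpha$-stable sequence, or in an isotropic extremal limit of such a field on $\Z^d$. For limits with self-similarity index $\theta/\alpha$, the maximal number is $d/\theta$ if $\theta$ is an integer dividing $d$, and $\lceil d/\theta\rceil-1$ otherwise. The main step is a rigidity theorem that uses symmetry alone: at the critical dimension, independent similarity-invariant random closed sets can meet only on affine subspaces that they contain. Conversely, every such random set arises from a stationary stable field, with every order of aggregation that it allows. Examples include level sets of the KPZ fixed point and limit sets of Fuchsian groups.
\end{abstract}
\keywords{random sup-measure, random closed set, stable process, long-range dependence, phase transition, rectifiability}
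\subjclass[2020]{Primary 60G70, 60D05; Secondary 60G52, 60G18, 28A75}
\maketitle

\section{Introduction}
\subsection{Background}
The macroscopic extremes of a stationary sequence or field $\{X_k\}_{k\in\Z^d}$ are described by limit theorems of the form
\begin{equation}\label{eq:conv}
\frac1{a_n}M_n(\cdot):=\frac1{a_n}\max_{k/n\in\cdot}X_k^+\weakto\calM(\cdot)
\end{equation}
in the space of sup-measures. This point of view goes back to O'Brien, Torfs and Vervaat \cite{OTV}. For heavy tails and long-range dependence, two families of limits have received most attention. Let $\{\Gamma_j\}$ be the arrival times of a standard Poisson process, and let $\{\calR_j\}$ be an independent sequence of i.i.d.\ random closed sets. The \emph{Choquet random sup-measure} (CRSM) of \cite{MS} and the \emph{CRSM with aggregations} of Wang \cite{Wang} are, respectively,
\begin{equation}\label{eq:CRSM}
\sup_{t\in\cdot}\ \sup_{j}\Gamma_j^{-1/\alpha}\ind{t\in\calR_j}
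\qquad\text{and}\qquad
\sup_{t\in\cdot}\ \sum_{j}\Gamma_j^{-1/\alpha}\ind{t\in\calR_j}.
\end{equation}
The first is $\alpha$-Fr\'echet. The second differs from it when the sets intersect.

Samorodnitsky and Wang \cite{SW} obtained the second limit for processes built from null-recurrent Markov chains; see also \cite{OS,LS} and, for fields, \cite{CS}. There $\calR_j$ is a shifted $\beta$-stable regenerative set, and $\ell$ copies meet if and only if $\ell(1-\beta)<1$. The limit therefore goes through phase transitions at $\beta=1/2,2/3,3/4,\dots$. The proof of this criterion uses the strong Markov property.

Two questions lie behind this line of work. Wang \cite[Remark 1.2]{Wang} asked which other random fractals arise from discrete-time models and lead to aggregations. Earlier, Samorodnitsky \cite[Remark 4.4]{Sam} suggested that the limit law of the maxima of a general stationary symmetric $\alpha$-stable (S$\alpha$S) process depends on how many Poisson points contribute to the maximum, and pointed out that a complete theory was missing. He obtained a Fr\'echet limit whenever the natural normalization grows faster than $n^{1/(2\alpha)}$.

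\subsection{Overview of main results}
We show that the thresholds found in \cite{SW}, including the behavior at the critical points, come from stationarity and self-similarity alone. Call a $\sigma$-finite random closed set in $\R^d$ a \emph{$\theta$-fractal} if it is stationary, isotropic and self-similar, and hits a cube of side $r$ with finite measure proportional to $r^\theta$. For $d=1$ isotropy is no condition. There are three main results.
\begin{enumerate}[(a)]
\item \emph{Critical intersections are linear} (Theorem \ref{thm:inter}). Independent fractals with indices $\theta_1+\cdots+\theta_\ell=d$ meet if and only if each $\theta_i$ is an integer and the $i$-th set contains, with positive measure, an affine subspace of codimension $\theta_i$. In particular, $\ell$ copies of a $\theta$-fractal that has dimension $d-\theta$ and contains no such subspace meet if and only if $\ell\theta<d$.

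\item \emph{A universal phase diagram} (Theorem \ref{thm:limit}). Every isotropic limit in \eqref{eq:conv} of a stationary S$\alpha$S field, with $a_n$ regularly varying of index $\theta/\alpha>0$, lies between the supremum and the sum of the points of a Poisson process. The level sets of these points are $\theta$-fractals, and the number of points that aggregate at one location is at most
\begin{equation}\label{eq:lstar}
\ell^*(d,\theta):=\begin{cases}d/\theta&\text{if $\theta$ is an integer dividing $d$,}\\ \lceil d/\theta\rceil-1&\text{otherwise.}\end{cases}
\end{equation}

\item \emph{Everything allowed occurs} (Theorem \ref{thm:converse}). Every $\theta$-fractal arises from a stationary S$\alpha$S field, with any prescribed order of aggregation up to the number of copies that can meet. The bound \eqref{eq:lstar} is attained for all $0<\theta\le d$.
\end{enumerate}
For sequences, it follows that the limits with self-similarity index $H\ge1/(2\alpha)$ are exactly the stationary $H$-self-similar $\alpha$-Fr\'echet random sup-measures, and that other limits exist for every smaller $H>0$. For fields the answer at the threshold depends on parity: all isotropic limits with $H=d/(2\alpha)$ are Fr\'echet if and only if $d$ is odd.

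\subsection{Comments}
\begin{Rem}
If $\ell\theta>d$, a first moment bound excludes $\ell$-fold intersections; this is the argument of \cite[Remark 4.2]{Sam} and \cite[Remark 3.3]{Wang}. The difficulty is at $\ell\theta=d$. There the expected number of sites carrying $\ell$ large terms is slowly varying, and it may tend to infinity. No growth condition can replace the existence of the limit: in Section \ref{sec:counter} we give a stationary S$\alpha$S sequence whose maxima are of exact order $n^{1/(2\alpha)}$ and for which no subsequential limit is Fr\'echet.
\end{Rem}

\begin{Rem}
Critical non-intersection theorems have usually been proved model by model. For Brownian motion they are classical \cite{DEK,DEKT}, for regenerative sets see \cite{Haw,SW}, and for Gaussian fields see \cite{DMX,HLX}. A capacity comparison for a general class of random closed sets is developed in \cite{Cap}. Theorem \ref{thm:inter} uses no Markov, Gaussian or mixing property, and its critical part uses no two-point estimate.
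\end{Rem}

\begin{Rem}
Our main tool is the Besicovitch--Federer projection theorem, in the form proved in \cite{HJJL}. Its use for a product of two Cantor sets of critical dimension is classical; see \cite{PS}. The closest precedent known to us is Dufloux's work \cite{Duf} on a critical recurrence question for unipotent flows. The supercritical half of Theorem \ref{thm:inter} is a version of the theorems of Kahane \cite{Kah} and Mattila \cite{Mat84}. Scale-invariant Palm measures were introduced by Z\"ahle \cite{Zah}; see also \cite{Hoch}. The truncation in Lemma \ref{lem:approx} follows \cite{Sam,SW,Wang}, and the digit sets in Sections \ref{sec:proofconverse} and \ref{sec:counter} are the Moser--de Bruijn sets of additive number theory.
\end{Rem}

\begin{Rem}
We obtain no rate of convergence. When aggregations are possible, we identify the smallest and the largest limit and one limit of each order, but we do not list all the limits in between. For $d\ge2$ we assume that the limit is isotropic, and Theorem \ref{thm:inter} fails without isotropy.
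\end{Rem}

Section \ref{sec:fractal} proves the intersection theorem. Section \ref{sec:limit} contains the limit theorems for stable fields. Examples and counterexamples are collected in Section \ref{sec:example}.

\section{Intersections of self-similar random closed sets}\label{sec:fractal}
\subsection{Background}
We refer to \cite{Mol} for random closed sets and to \cite{Mat95} for geometric measure theory. We write $\calH^s$ and $\dim$ for Hausdorff measure and dimension, and $c,C$ for positive constants whose values may change.

Let $\calF'$ be the space of nonempty closed subsets of $\R^d$ with the Fell topology. It is locally compact, and the sets hitting a given compact set form a compact family. A \emph{similarity} is a map $g(t)=b+\lambda Ot$ with $b\in\R^d$, $\lambda=\lambda(g)>0$ and $O\in SO(d)$. For $\theta>0$, a \emph{$\theta$-fractal} is a nonzero Borel measure $\nu$ on $\calF'$ such that
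\begin{equation}\label{eq:fractal}
c_\nu:=\nu(\calR\cap[0,1]^d\ne\emptyset)<\infty,\qquad
\nu(g\calR\in\cdot)=\lambda(g)^{-\theta}\nu\quad\text{for all similarities }g.
\end{equation}
Here $\calR$ is the generic element of $\calF'$, and we write $\nu[\cdot]$ for integrals. A closed cube of side $r$ is hit with measure $c_\nu r^\theta$, so $\theta\le d$.

Let $\calR^\flat$ be the union of the affine subspaces of codimension $\theta$ contained in $\calR$, with $\calR^\flat:=\emptyset$ if $\theta$ is not an integer. This is a closed set. It is a Borel function of $\calR$, because $\{\calR:\calR^\flat\cap K\neq\emptyset\}$ is closed for compact $K$. The map $\calR\mapsto\calH^s(\calR\cap K)$ is also Borel, being an increasing limit of upper-semi-continuous maps. We say that $\nu$ \emph{has flats} if $\nu(\calR^\flat\ne\emptyset)>0$. We write $\dim\nu$ for the essential supremum of $\dim\calR$. By Lemma \ref{lem:cover} below, $\dim\nu\le d-\theta$, and we call $\nu$ \emph{full} if equality holds.

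\begin{Thm}\label{thm:inter}
Let $\nu_i$ be a $\theta_i$-fractal for $i=1,\dots,\ell$, put $\gamma=\theta_1+\cdots+\theta_\ell$, and let $K\subset\R^d$ be compact. The following hold under $\nu_1\otimes\cdots\otimes\nu_\ell$.
\begin{enumerate}[(i)]
\item If $\calH^\gamma(K)<\infty$, then almost everywhere
\[
K\cap\calR_1\cap\cdots\cap\calR_\ell=K\cap\calR_1^\flat\cap\cdots\cap\calR_\ell^\flat.
\]
If $\calH^\gamma(K)=0$, this set is empty almost everywhere.
\item If $\gamma=d$, then $\calR_1\cap\cdots\cap\calR_\ell\neq\emptyset$ with positive measure if and only if every $\nu_i$ has flats.
\item If $\dim K>\sum_i(d-\dim\nu_i)$, then $K\cap\calR_1\cap\cdots\cap\calR_\ell\ne\emptyset$ with positive measure. When all $\nu_i$ are full, the condition is $\dim K>\gamma$.
\end{enumerate}
\end{Thm}

A set $E\subset\R^{q}$ is \emph{purely $d$-unrectifiable} if $\calH^d(E\cap\psi(\R^d))=0$ for every $C^1$ map $\psi:\R^d\to\R^q$. We use the following result.

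\begin{Thm}[\cite{HJJL}]\label{thm:BF}
Let $h\mapsto P_h$ be a smooth family of linear maps $\R^q\to\R^d$, $q>d$, indexed by an open subset of a Euclidean space. Suppose that for each unit vector $v$, the derivative of $h\mapsto P_hv$ is onto at every $h$ with $P_hv=0$. If $E\subset\R^q$ is a purely $d$-unrectifiable Borel set with $\calH^d(E)<\infty$, then $\Leb(P_hE)=0$ for almost every $h$.
\end{Thm}
The theorem in \cite{HJJL} is stated for transversal families, which may be nonlinear. By compactness, the hypothesis above gives transversality on every relatively compact ball of parameters. For $d=1$ we need only Besicovitch's theorem on orthogonal projections in the plane \cite[Chapter 18]{Mat95}.

\subsection{Three lemmas}
\begin{Lem}\label{lem:cover}
Let $\nu$ be a $\theta$-fractal, $\gamma\ge\theta$, and $K$ compact with $\calH^\gamma(K)<\infty$. Then
\[
\nu[\calH^{\gamma-\theta}(\calR\cap K)]\le C\calH^\gamma(K).
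\]
If $\gamma=\theta$, then also $\calH^d((\calR\cap W)\times K)<\infty$ almost everywhere, for each cube $W$.
\end{Lem}
\begin{proof}
For each $n$, cover $K$ by closed cubes $Q_{n,i}$ with sides $r_{n,i}\in(0,1/n]$ such that $\sum_ir_{n,i}^\gamma\le C\calH^\gamma(K)+1/n$. Let $N(r)$ be the number of cubes in the grid of mesh $r$ that meet $\calR\cap W$. Then $\nu[N(r)]\le Cr^{\theta-d}$ for $r\le1$, and
\begin{align*}
\calH^{\gamma-\theta}(\calR\cap K)&\le C\liminf_n\sum_ir_{n,i}^{\gamma-\theta}\ind{\calR\cap Q_{n,i}\ne\emptyset},\\
\calH^d((\calR\cap W)\times K)&\le C\liminf_n\sum_ir_{n,i}^dN(r_{n,i}).
\end{align*}
Both claims follow from Fatou's lemma.
\end{proof}

For a Radon measure $L$ on $\R^d$, write $L_{t,r}:=r^{\theta-d}L(t+r\,\cdot)$. The next lemma says that a self-similar random measure, seen from a typical point, reappears among its own blow-ups.

\begin{Lem}\label{lem:palm}
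Let $L$ be a random Radon measure under a $\sigma$-finite measure $\Q$, with $0<\Q[L([0,1]^d)]<\infty$. Suppose that
\begin{equation}\label{eq:Lscale}
\Q[\varphi(L_{t,r})]=r^\theta\,\Q[\varphi(L)]
\end{equation}
for all $t\in\R^d$, $r>0$ and Borel $\varphi\ge0$ with $\varphi(0)=0$. Then, $\Q$-almost everywhere and for $L$-almost every $t$,
\begin{enumerate}[(i)]
\item $L_{t,1}$ is a vague limit point of the sequence $\{L_{t,2^{-n}}\}_{n\in\N}$;
\item $\log L(B(t,r))/\log r\to d-\theta$ as $r\downarrow0$.
\end{enumerate}
\end{Lem}
\begin{proof}
Fix a bounded Borel $\varphi\ge0$. By translation invariance, $\Q[\int_B\varphi(L_{s,1})L(ds)]=c(\varphi)\Leb(B)$ for a constant $c(\varphi)$. Apply \eqref{eq:Lscale} with $t=0$ to the functional $L\mapsto\int_{B/r}\varphi(L_{s,1})L(ds)$. Since $(L_{0,r})_{s,1}=L_{rs,r}$, we get
\[
r^{\theta-d}\,\Q\Big[\int_B\varphi(L_{t,r})L(dt)\Big]=r^\theta c(\varphi)\Leb(B/r)=r^{\theta-d}c(\varphi)\Leb(B).
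\]
So under the probability measure proportional to $\Q(d\omega)L(dt)\ind{t\in[0,1]^d}$, the law of $L_{t,r}$ does not depend on $r$. This law is therefore preserved by the map $L\mapsto L_{0,1/2}$ on the Polish space of Radon measures. Poincar\'e's recurrence theorem gives (i) for $t\in[0,1]^d$, and translation gives it everywhere.

The variables $Z_n:=\log L_{t,2^{-n}}(B(0,1))$ are finite and stationary, and $Z_{n+1}-Z_n\le(d-\theta)\log2$. By the ergodic theorem for these increments, $Z_n/n$ converges almost surely in $[-\infty,\infty)$. The limit is zero because $\{Z_n\}$ is tight. This proves (ii).
\end{proof}

\begin{Lem}\label{lem:flat}
Let $\nu$ be a $\theta$-fractal such that $s:=d-\theta$ is an integer. For almost every $\calR$, the set $\calR^\flat$ is empty or a single affine subspace, and $\calH^s((\calR\setminus\calR^\flat)\cap S)=0$ for every $s$-dimensional $C^1$ submanifold $S$ of $\R^d$.
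\end{Lem}
\begin{proof}
Let $L$ be the restriction of $\calH^s$ to $\calR$. It has finite intensity by Lemma \ref{lem:cover} with $\gamma=d$, and it satisfies \eqref{eq:Lscale} by \eqref{eq:fractal}. If $L=0$ almost everywhere there is nothing to prove. Otherwise fix $\calR$ for which $L$ is Radon and Lemma \ref{lem:palm}(i) holds.

Suppose that $L(S)>0$ for some $s$-dimensional $C^1$ submanifold $S$. At $\calH^s$-almost every $t\in\calR\cap S$, the sets $\calR\setminus S$ and $S\setminus\calR$ have $s$-dimensional density zero \cite[Theorem 6.2]{Mat95}. At such a point, $L_{t,r}$ converges as $r\downarrow0$ to the restriction of $\calH^s$ to the tangent space $T_tS$. By Lemma \ref{lem:palm}(i), $L_{t,1}$ equals this limit. Hence $L$ is the restriction of $\calH^s$ to the affine subspace $V=t+T_tS$. As $\calR$ is closed, $V\subset\calR$. Moreover $\calH^s(\calR\setminus V)=0$, so $\calR^\flat=V$ and both claims hold.

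If no such $S$ exists, then $\calR^\flat=\emptyset$ and the claims hold as well.
\end{proof}

\subsection{Proof of Theorem \ref{thm:inter}}
\begin{proof}[Proof of (i)]
Suppose first that $\ell=1$, so that $\calH^\theta(K)<\infty$. Fix $\calR$ outside the null sets of Lemmas \ref{lem:cover} and \ref{lem:flat}, and put $A=\calR\setminus\calR^\flat$. Then $\dim A\le d-\theta$, and $A\times K$ has $\sigma$-finite $\calH^d$-measure.

We claim that $A\times K$ is purely $d$-unrectifiable. If not, by the area formula there are a $C^1$ map $\psi=(\psi_1,\psi_2):\R^d\to\R^d\times\R^d$ and a set $D$ of positive Lebesgue measure such that $\psi(D)\subset A\times K$ and $\psi'$ has rank $d$ on $D$. Shrinking $D$, we may assume that $\psi_1'$ and $\psi_2'$ have constant ranks $r_1$ and $r_2$ on $D$. Then $r_1+r_2\ge d$. Shrinking $D$ again, there are $r_1$ coordinate directions in which the partial derivatives of $\psi_1$ are linearly independent on $D$. By Fubini's theorem, some $r_1$-plane parallel to these directions meets $D$ in a set of positive $\calH^{r_1}$-measure. Near each point of that set, $\psi_1$ embeds the plane. So $A$ meets an $r_1$-dimensional $C^1$ submanifold in a set of positive $\calH^{r_1}$-measure, and in particular $r_1\le d-\theta$. In the same way $r_2\le\dim K\le\theta$. It follows that $r_1=d-\theta$. Thus $d-\theta$ is an integer and Lemma \ref{lem:flat} is contradicted. This proves the claim.

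For $h=\lambda O\in(0,\infty)\cdot SO(d)$, let $P_h(x,y)=y-hx$. If $P_h(x,y)=0$ and $(x,y)\ne0$, then $x\ne0$, and $h\mapsto hx$ is a submersion. Theorem \ref{thm:BF}, applied in local charts, gives $\Leb(K-hA)=0$ for almost every $h$. Since $b+hA$ meets $K$ exactly when $b\in K-hA$, we have $gA\cap K=\emptyset$ for Haar-almost every similarity $g$.

Let $\mathcal B=\{\calR:K\cap\calR\ne K\cap\calR^\flat\}$. As $(g\calR)^\flat=g\calR^\flat$, we have shown that $g\calR\notin\mathcal B$ for almost every pair $(g,\calR)$. By Fubini's theorem there is a $g$ with $0=\nu(g\calR\in\mathcal B)=\lambda(g)^{-\theta}\nu(\mathcal B)$. This settles the case $\ell=1$.

For general $\ell$, fix $i$ and put $K_i=K\cap\bigcap_{j\ne i}\calR_j$. Repeated use of Lemma \ref{lem:cover} gives $\calH^{\theta_i}(K_i)<\infty$ almost everywhere. By the case $\ell=1$, $K_i\cap\calR_i\subset\calR_i^\flat$ almost everywhere. This holds for each $i$, which is the first assertion. If $\calH^\gamma(K)=0$, then $\ell$ applications of Lemma \ref{lem:cover} show that the intersection has $\calH^0$-measure zero, that is, it is empty.
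\end{proof}

\begin{proof}[Proof of (ii)]
Necessity follows from (i), with $K$ running through cubes. Conversely, let $V_1,\dots,V_\ell$ be affine subspaces whose codimensions add up to $d$. For almost every $(O_1,\dots,O_\ell)\in SO(d)^\ell$, the normal spaces of the $O_iV_i$ span $\R^d$, and then the $O_iV_i$ have a common point. Rotation invariance and Fubini's theorem finish the proof.
\end{proof}

\begin{proof}[Proof of (iii)]
Choose $s_i\in(0,\dim\nu_i)$ with $\gamma':=\sum_i(d-s_i)<\dim K$. With positive measure, $\dim\calR_i>s_i$ for all $i$; fix such sets. Frostman's lemma gives compactly supported probability measures $\mu_i$ on $\calR_i$ with $\mu_i(B(t,r))\le Cr^{s_i}$, and a probability measure $\kappa$ on $K$ with $\iint|t-t'|^{-\gamma'}\kappa(dt)\kappa(dt')<\infty$.

Let $g_1,\dots,g_\ell$ be independent random similarities, with $\lambda$, $O$ and $b$ independent and uniform on $[1,2]$, on $SO(d)$ and on a large ball. The mean of the image measure $g_i\mu_i$ has a constant positive density near $K$. For $x\ne y$, the density of $g_ix-g_iy$ at $z$ is at most $C|z|^{-d}\ind{|x-y|\le|z|}$. So the mean of $g_i\mu_i\otimes g_i\mu_i$ has density at most $C|t-t'|^{s_i-d}$. Put $\phi_{i,\epsilon}(t)=\epsilon^{-d}(g_i\mu_i)(B(t,\epsilon))$. For $t,t'\in K$ and small $\epsilon$,
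\[
\esp\phi_{i,\epsilon}(t)\ge c,\qquad \esp[\phi_{i,\epsilon}(t)\phi_{i,\epsilon}(t')]\le C|t-t'|^{s_i-d}.
\]
Thus $N_\epsilon=\int\prod_i\phi_{i,\epsilon}\,d\kappa$ has $\esp N_\epsilon\ge c$ and $\esp N_\epsilon^2\le C$, whence $\proba(N_\epsilon>0)\ge c$. Letting $\epsilon\downarrow0$ and using compactness, $K\cap\bigcap_ig_i\calR_i\ne\emptyset$ with positive probability. Fubini's theorem and \eqref{eq:fractal} give the claim.
\end{proof}

The theorem has a lattice counterpart. Its second assertion is a recurrence criterion in the spirit of Conze \cite{Con} and Schmidt \cite{Sch}.

\begin{Coro}\label{coro:lattice}
Let $\mu$ be a shift-invariant measure on nonempty sets $R\subset\Z^d$. Suppose that $w_n^{-1}\mu(R/n\in\cdot)$ converges vaguely on $\calF'$ to a $(d/\ell)$-fractal without flats. Then
\[
\mu^{\otimes\ell}(R_1\cap\cdots\cap R_\ell\cap[0,n]^d\ne\emptyset)=o(w_n^\ell).
\]
If also $\liminf_nw_n^\ell/n^d<\infty$, then $R_1\cap\cdots\cap R_\ell$ is almost everywhere empty or infinite.
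\end{Coro}
\begin{proof}
The $\ell$-tuples with a common point in $[0,1]^d$ form a compact subset of $(\calF')^\ell$, which is null for the limit by Theorem \ref{thm:inter}(ii). This gives the first assertion. Suppose that the intersection is finite and nonempty with positive measure. The events that its lexicographically first point is $k$, for $k\in\Z^d$, are disjoint and have the same positive measure. The left-hand side is then at least $cn^d$, so $w_n^\ell/n^d\to\infty$.
\end{proof}

\section{Limit theorems for stationary stable fields}\label{sec:limit}
Let $\SM$ be the space of $[0,\infty]$-valued sup-measures on $\R^d$. We identify a sup-measure with its upper-semi-continuous derivative and write $f(B)=\sup_{t\in B}f(t)$. The space is compact and metrizable, and $f_n\to f$ means that $\limsup f_n(K)\le f(K)$ for compact $K$ and $\liminf f_n(G)\ge f(G)$ for open $G$; see \cite{OTV,MS}. A subset of $\SM':=\SM\setminus\{0\}$ is relatively compact if and only if it lies in some $\{f:f(W)\ge\epsilon\}$, with $W$ a closed cube and $\epsilon>0$.

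An \emph{$(\alpha,\theta)$-tail measure} is a nonzero Radon measure $\Lambda$ on $\SM'$ such that
\begin{equation}\label{eq:tail}
\Lambda(u\,f\circ g\in\cdot)=u^\alpha\lambda(g)^\theta\Lambda\qquad\text{for all $u>0$ and all similarities $g$.}
\end{equation}
The image of $\Lambda$ under $f\mapsto\{f\ge1\}$, restricted to nonempty sets, is a $\theta$-fractal $\nu_\Lambda$. Let $\ell(\Lambda)$ be the largest number of independent copies of $\nu_\Lambda$ that meet with positive measure. By Theorem \ref{thm:inter},
\begin{equation}\label{eq:order}
\ell(\Lambda)\le\ell^*(d,\theta),\qquad\text{and}\qquad \ell(\Lambda)=\lceil d/\theta\rceil-1\ \text{ if $\nu_\Lambda$ is full and has no flats.}
\end{equation}
Let $\Pi=\{f_j\}$ be a Poisson process with intensity $\Lambda$. By the Mecke formula and homogeneity, almost surely at most $\ell(\Lambda)$ of the $f_j$ are positive at any one point. For $1\le p\le\ell(\Lambda)$ define
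\[
\calM_\Lambda^{(p)}(B):=\sup_{t\in B}\ \sup_{|J|\le p}\ \sum_{j\in J}f_j(t),\qquad \calM_\Lambda^{\rm a}:=\calM_\Lambda^{(\ell(\Lambda))}.
\]
The functions involved are locally uniform limits of upper-semi-continuous ones, so these are random sup-measures. We call $p$ the \emph{order of aggregation}.

The \emph{Choquet case} is the one where $\Lambda$ is the image of $\alpha u^{-\alpha-1}du\otimes\nu$ under $(u,\calR)\mapsto u{\bf 1}_\calR$, for a $\theta$-fractal $\nu$. On $[0,1]^d$, the sup-measures $\calM_\Lambda^{(1)}$ and $\calM^{\rm a}_\Lambda$ are then $c_\nu^{1/\alpha}$ times those in \eqref{eq:CRSM}, with $\calR_j$ distributed as $\nu$ conditioned to hit $[0,1]^d$.

\begin{Assump}\label{assump}
The field $\{X_k\}_{k\in\Z^d}$ is stationary and S$\alpha$S, with $0<\alpha<2$. The sequence $a_n$ is regularly varying with index $\theta/\alpha>0$, and \eqref{eq:conv} holds in $\SM$. The limit $\calM$ is finite on compact sets, is not almost surely zero, and has a law invariant under $SO(d)$.
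\end{Assump}

Nothing is assumed about the flow that generates the field, and the field itself need not have any rotational symmetry.

\begin{Thm}\label{thm:limit}
Under Assumption \ref{assump}, $\theta\le d$. There are an $(\alpha,\theta)$-tail measure $\Lambda$, determined by the law of $\calM$, and a coupling under which
\begin{equation}\label{eq:sandwich}
\calM_\Lambda^{(1)}\le\calM\le\calM^{\rm a}_\Lambda\qquad\text{almost surely.}
\end{equation}
The order $\ell(\Lambda)$ of the upper bound satisfies \eqref{eq:order}. The limit $\calM$ is $\alpha$-Fr\'echet if and only if the first inequality is an equality.
\end{Thm}

\begin{Thm}\label{thm:converse}
Let $0<\alpha<2$, let $\Lambda$ be an $(\alpha,\theta)$-tail measure, and let $1\le p\le\ell(\Lambda)$. Some stationary S$\alpha$S field satisfies Assumption \ref{assump} with $\calM=\calM_\Lambda^{(p)}$.
\end{Thm}

\begin{Coro}\label{coro:frechet}
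Let $0<\theta\le d$. Every nonzero, locally finite, stationary, isotropic and $(\theta/\alpha)$-self-similar $\alpha$-Fr\'echet random sup-measure is a limit as in Assumption \ref{assump}. There are no other limits if and only if $\theta>d/2$, or $\theta=d/2$ and $d$ is odd.
\end{Coro}

\begin{Rem}\label{rem:main}
We note three consequences.
\begin{enumerate}[(i)]
\item For a cube $W$, \eqref{eq:sandwich} places $\calM(W)$ between $\sigma\Gamma_1^{-1/\alpha}$ and $\sigma\sum_{j\le\ell^*(d,\theta)}\Gamma_j^{-1/\alpha}$, where $\sigma^\alpha=\Lambda(f(W)>1)$.
\item The limiting fractal does not determine the order of aggregation. For example, the Fr\'echet CRSM of \cite{LS} is a limit for a stationary S$\alpha$S sequence even when the regenerative sets intersect, that is, for $\beta>1/2$.
\item Let $d=1$, and let $\calR$ be the trace on $[0,1]$ of a $\theta$-fractal conditioned to hit $[0,1]$. Let $R_n$ consist of the points $k/n\in[0,1]$ within distance $1/n$ of $\calR$. Intersections of independent copies of $R_n$ converge to those of $\calR$, and $\proba(k/n\in R_n)\le Cn^{-\theta}$. These are the conditions of \cite[Assumption 3.1]{Wang}. So every $\theta$-fractal also arises in the aggregated model of that paper, for all $\alpha>0$, and \eqref{eq:order} applies to its limit.
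\end{enumerate}
\end{Rem}

\subsection{Proof of Theorem \ref{thm:limit}}
A stationary S$\alpha$S field can be written as
\[
X_k=\lim_{u\downarrow0}\sum_jx_j(k)\ind{|x_j(k)|>u},
\]
where $\{x_j\}$ is a Poisson process on $\R^{\Z^d}\setminus\{0\}$; see \cite[Section 3.10]{ST}. Its intensity, the L\'evy measure, is symmetric, shift-invariant and homogeneous of degree $-\alpha$, and gives finite mass to $\{|x(0)|>1\}$. Conversely, every such measure defines a stationary S$\alpha$S field.

Let $f_{n,j}\in\SM$ equal $x_j(k)^+/a_n$ at $k/n$, and zero off the lattice. The nonzero $f_{n,j}$ form a Poisson process $\Pi_n$ on $\SM'$, whose intensity we call $\Lambda_n$. Put
\[
S_{n,\epsilon}(t):=\sum_jf_{n,j}(t)\ind{f_{n,j}(t)>\epsilon}.
\]
In the next two lemmas we assume only that $a_n$ is regularly varying with index $\theta/\alpha>0$ and that
\begin{equation}\label{eq:bounded}
\sup_n\Lambda_n(f([0,1]^d)>1)<\infty.
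\end{equation}
By stationarity and homogeneity, $\Lambda_n(f(W)>\epsilon)$ is then bounded in $n$ for every cube $W$ and every $\epsilon>0$.

\begin{Lem}\label{lem:approx}
Let $C_0=1+2d/\theta$. For every bounded set $B$ and $\epsilon>0$,
\[
\lim_{n\to\infty}\proba\big(|M_n(B)/a_n-S_{n,\epsilon}(B)|>C_0\epsilon\big)=0.
\]
\end{Lem}
\begin{proof}
Put $u=\epsilon a_n$ and $X_k'=X_k-\sum_jx_j(k)\ind{|x_j(k)|>u}$. For $z>0$,
\[
\log\esp e^{zX_k'/u}=c\int_0^u(\cosh(zy/u)-1)\,y^{-\alpha-1}dy\le Ce^zu^{-\alpha}.
\]
With $z=(\theta/2)\log n$ the right-hand side tends to zero, so $\proba(X_k'>C_0u)\le Cn^{-d-\theta/2}$. Since $X_k\le a_nS_{n,\epsilon}(k/n)+X_k'$, a union bound gives the upper estimate for $M_n(B)$.

For the lower estimate, fix $q\in\N$. Consider the sets $J$ of $q$ indices for which some site $k\in nB$ has $x_j(k)>u$ for all $j\in J$. Let $k_J$ be the lexicographically first such site that maximizes $\sum_{j\in J}x_j(k)$. This site depends only on the points indexed by $J$. By the Mecke formula, the expected number of such $J$ with $X_{k_J}-\sum_{j\in J}x_j(k_J)<-u$ is at most
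\[
\Lambda_n(f(B)>\epsilon)^q\,\proba(X_0<-u),
\]
which tends to zero. The number of $j$ with $f_{n,j}(B)>\epsilon$ is tight. So with probability tending to one there is no such $J$ of any size. On this event, if $S_{n,\epsilon}(B)>0$, let $J$ index the terms at a site where $S_{n,\epsilon}(B)$ is attained. Then $M_n(B)\ge X_{k_J}\ge a_nS_{n,\epsilon}(B)-u$.
\end{proof}

\begin{Lem}\label{lem:sandwich}
Every subsequence has a further subsequence along which $\Lambda_n\to\Lambda$ vaguely and $(M_n/a_n,\Pi_n)\weakto(\calM,\Pi)$, where $\Pi=\{f_j\}$ is Poisson with intensity $\Lambda$. The measure $\Lambda$ is homogeneous of degree $-\alpha$, and
\begin{equation}\label{eq:cube}
\Lambda(f(Q)>1)\le Cr^\theta\qquad\text{for every open cube $Q$ of side $r$.}
\end{equation}
Almost surely, for all open $G$,
\begin{equation}\label{eq:sandwich0}
\sup_jf_j(G)\le\calM(G)\le\sup_{t\in G}\sum_jf_j(t).
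\end{equation}
\end{Lem}
\begin{proof}
The subsequence exists by \eqref{eq:bounded} and the compactness of $\SM$, and homogeneity passes to the limit. By stationarity and homogeneity,
\[
\Lambda_n(f(Q)>1)\le(a_{\lceil rn\rceil}/a_n)^\alpha\,\Lambda_{\lceil rn\rceil}(f([0,1]^d)>1).
\]
As $\{f(Q)>1\}$ is open, \eqref{eq:cube} follows.

By Skorokhod's theorem we may assume that the convergence is almost sure. Passing to a further subsequence, we may also assume that almost surely the estimate of Lemma \ref{lem:approx} holds eventually, for every rational $\epsilon>0$ and every open or closed rational cube. Let $Q$ be an open rational cube.

Each $f\in\Pi$ is a limit of points $f_n\in\Pi_n$, so
\[
f(Q)\le\liminf_nf_n(Q)\le\liminf_nS_{n,\epsilon}(Q)+\epsilon\le\calM(\overline Q)+(C_0+1)\epsilon.
\]
Next, the points of $\Pi_n$ in the compact set $\{f(\overline Q)\ge\epsilon\}$ are bounded in number, and along a subsequence they converge to distinct points of $\Pi$. If $f_n\to f$ and $t_n\to t$, then $\limsup f_n(t_n)\le f(t)$. Taking for $t_n$ a maximizer of $S_{n,\epsilon}$ on $\overline Q$, we get
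\[
\calM(Q)\le\liminf_nS_{n,\epsilon}(\overline Q)+C_0\epsilon\le\sup_{t\in\overline Q}\sum_jf_j(t)+C_0\epsilon.
\]
Let $\epsilon\downarrow0$, and write $G$ as the union of the open rational cubes whose closures it contains.
\end{proof}

To apply Theorem \ref{thm:inter} we need the symmetries of $\Lambda$, whereas only those of $\calM$ are given. The next lemma transfers them.

\begin{Lem}\label{lem:identify}
Let $\Lambda$ be homogeneous of degree $-\alpha$ and satisfy \eqref{eq:cube}, and let $\calM$ satisfy \eqref{eq:sandwich0}. Let $\Phi(f)=\max_{i\le q}f(G_i)/u_i$, where the $G_i$ are bounded open sets and $u_i>0$. Then
\begin{equation}\label{eq:identify}
\lim_{u\to\infty}u^\alpha\proba(\Phi(\calM)>u)=\Lambda(\Phi>1).
\end{equation}
These limits determine $\Lambda$. Moreover, $\calM$ is $\alpha$-Fr\'echet if and only if $\calM=\sup_jf_j$ almost surely.
\end{Lem}
\begin{proof}
Let $W$ be a cube containing all $G_i$, and fix an integer $\ell_0>d/\theta$. Cover $W$ by $O(r^{-d})$ open cubes of side $r$. By \eqref{eq:cube} and the Mecke formula, the probability that $\ell_0$ of the $f_j$ exceed $\epsilon$ at a common point of $W$ is at most $C_\epsilon r^{\ell_0\theta-d}$, and hence zero. Let $D$ be the second largest of the values $f_j(W)$, and let $F=\sup_jf_j$. Then $\sum_jf_j\le F+\ell_0D$ on $W$, so
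\[
\Phi(F)\le\Phi(\calM)\le\Phi(F)+CD.
\]
Now $\proba(\Phi(F)\le u)=\exp(-u^{-\alpha}\Lambda(\Phi>1))$ and $\proba(D>u)=O(u^{-2\alpha})$. This gives \eqref{eq:identify}.

By inclusion--exclusion, the limits determine the measure of all finite intersections of sets $\{f(G)>u\}$. These form a $\pi$-system that generates the Borel sets of $\SM'$ and covers it by countably many sets of finite measure. So they determine $\Lambda$.

The sup-measure $F$ is $\alpha$-Fr\'echet. If $\calM$ is too, then $\calM(G)$ and $F(G)$ have the same law for bounded open $G$, by \eqref{eq:identify}. Being ordered, they are equal almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Put $\beta_n=\Lambda_n(f([0,1]^d)>1)$. Condition on the points $x_j$ up to their signs, and suppose that $|x_j(k)|>ua_n$ for some $j$ and some $k\in[0,n]^d$. With conditional probability at least $1/4$, this term is positive and the sum of the other terms at $k$ is nonnegative. Hence
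\[
\proba(M_n([0,1]^d)>ua_n)\ge\tfrac14(1-e^{-\beta_nu^{-\alpha}}).
\]
Since $\limsup_n\proba(M_n([0,1]^d)\ge ua_n)\le\proba(\calM([0,1]^d)\ge u)<1/8$ for large $u$, we obtain \eqref{eq:bounded}. Let $\Lambda$ and $\Pi$ be as in Lemma \ref{lem:sandwich}. By \eqref{eq:sandwich0}, $\Lambda\neq0$.

The similarities act jointly continuously on $\SM$. For $b\in\R^d$ and $\lambda>0$ we have $M_n(\lfloor nb\rfloor/n+\cdot)\eqd M_n$ and $M_n((\lfloor\lambda n\rfloor/n)\,\cdot)=M_{\lfloor\lambda n\rfloor}$. Letting $n\to\infty$ and using isotropy, we get $\calM\circ g\eqd\lambda(g)^{\theta/\alpha}\calM$ for every similarity $g$. By Lemma \ref{lem:identify}, $\Lambda$ satisfies \eqref{eq:tail}. So $\nu_\Lambda$ is a $\theta$-fractal, $\theta\le d$, and \eqref{eq:order} holds. Finally, \eqref{eq:sandwich0} is \eqref{eq:sandwich}, and the last assertion is part of Lemma \ref{lem:identify}.
\end{proof}

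\subsection{Proof of Theorem \ref{thm:converse}}\label{sec:proofconverse}
We sample each function on sparse periodic sets, chosen so that any $p$ of them meet while $p+1$ of them rarely do. The period is random, which keeps it invisible at any given scale.

For $i\ge0$ and $0\le e<p$, let $D^i_e$ be the set of $z\in\Z^d$ such that, in every coordinate of $z$ modulo $2^i$, the binary digits in positions congruent to $e$ modulo $p$ vanish. Let $D^i=\bigcup_eD^i_e$. In particular $D^0=\Z^d$. Let $U_i$, $i\ge0$, be independent and uniform on $\{0,\dots,2^i-1\}^d$. We use two properties.
\begin{enumerate}[(P1)]
\item Any $p$ translates of $D^i$ have a common point in every closed cube of side $2^i$.
\item For each $C_1$ there is $C$ such that, for $1\le r\le2^i$, the set $U_i+D^i$ meets a given cube of side $C_1r$ with probability at most $C(r/2^i)^{d/p}$.
\end{enumerate}
For (P1), let the shifts be $v_0,\dots,v_{p-1}$ and choose the digits of $z$ from the lowest up. At a position congruent to $e$, choose the digit so that the corresponding digit of $z-v_e$ vanishes. Then $z\in\bigcap_e(v_e+D^i_e)$, and this set has period $2^i$. For (P2), count the prescribed digits in the positions between $\log_2r$ and $i$.

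Let $\rho$ be a measure on nonempty sets $I\subset\{0,1,\dots\}$, whose elements we call \emph{levels}. Take as L\'evy measure the sum of the two images of $\Lambda(df)\rho(dI)\proba(dU)$ under
\begin{equation}\label{eq:construction}
x(k)=\pm\sup_{i\in I}f(k+[-2^i,2^i]^d)\ind{k\in U_i+D^i},\qquad k\in\Z^d.
\end{equation}
Write $N=\lfloor\log_2n\rfloor$. We choose $\rho$ and $a_n$ as follows.
\begin{itemize}
\item If $p=\ell(\Lambda)$, then $\rho$ is the unit mass at $I=\{0\}$, and $a_n^\alpha=n^\theta$.
\item If $p<\ell(\Lambda)$, then $\rho(\min I\le i)=e^{\sqrt i}$ for $i\ge0$. Given $\min I$, each larger $i$ belongs to $I$ independently with probability $1/\log(i+3)$. We take $a_n^\alpha=n^\theta e^{\sqrt N}$.
\end{itemize}
In the second case $\theta<d/p$ by \eqref{eq:order}, and $\rho(i\in I)=o(e^{\sqrt i})$. By (P2), the mass of $\{|x(0)|>1\}$ is at most $C\sum_ie^{\sqrt i}2^{i(\theta-d/p)}<\infty$. In both cases, then, \eqref{eq:construction} defines a stationary S$\alpha$S field, and $a_n$ is regularly varying with index $\theta/\alpha$.

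\begin{proof}[Proof of Theorem \ref{thm:converse}]
Fix a closed cube $W$ and $\epsilon>0$, and consider first $p<\ell(\Lambda)$. By \eqref{eq:tail}, the triples $(f(n\,\cdot)/a_n,I,U)$ that carry a plus sign form a Poisson process with intensity $\Lambda\otimes e^{-\sqrt N}\rho\otimes\proba$. By (P2), the expected number of triples for which a level $i>N$ produces a value above $\epsilon$ in $W$ is at most
\[
C\sum_{i>N}e^{-\sqrt N}\rho(i\in I)\,2^{(i-N)(\theta-d/p)}.
\]
This tends to zero, by dominated convergence and $\sqrt i-\sqrt N\le\sqrt{i-N}$. So we may delete all levels above $N$ without changing $S_{n,\epsilon}$ on $W$, with probability tending to one.

The measure $e^{-\sqrt N}\rho$ restricted to $\{\min I\le N\}$ is a probability. Hence what remains is a Poisson process $\Pi=\{f_j\}$ with intensity $\Lambda$, carrying i.i.d.\ marks $(I_j,U_j)$. We use the same $\Pi$ for all $n$. Only the finitely many $j$ with $f_j(W+[-1,1]^d)>\epsilon$ matter. In particular, \eqref{eq:bounded} holds. With probability tending to one, these indices have the following properties.
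\begin{enumerate}[(a)]
\item All their remaining levels lie in $[N-N^{2/3},\,N-\log\log N]$.
\item Any $p$ or fewer of them have a remaining level in common.
\item No $p+1$ of the sets $\bigcup_{i\in I_j,\,i\le N}(U_{j,i}+D^i)$ share a site in $nW$.
\end{enumerate}
Indeed, $N-N^{2/3}\le\min I_j\le N-N^{1/3}$ with probability tending to one. Given this, each level in $(N-N^{1/3},N]$ is present independently with probability of order $1/\log N$. That proves (a) and (b). Given (a), the expected number of sites violating (c) is, by (P2), at most
\[
Cn^d\,2^{-(p+1)(N-N^{2/3})d/p}=n^{-d/p+o(1)}.
\]

Along a further subsequence of any subsequence, these events hold eventually, almost surely. Let $Q\subset W$ be an open cube. Suppose that $t\in Q$, $|J|\le p$ and $f_j(t)>\epsilon$ for all $j\in J$. Take a common level $i$ as in (b). By (P1) there is a site $k\in nt+[-2^i,2^i]^d$ with $f_{n,j}(k/n)\ge f_j(t)$ for all $j\in J$. By (a), $k/n\to t$. Therefore
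\[
\liminf_nS_{n,\epsilon}(Q)\ge\calM^{(p)}_\Lambda(Q)-p\epsilon.
\]
In the other direction, by (a) the windows in \eqref{eq:construction} shrink to points after rescaling, and by (c) at most $p$ terms are present at a site. Upper semi-continuity gives
\[
\limsup_nS_{n,\epsilon}(\overline Q)\le\calM_\Lambda^{(p)}(\overline Q).
\]
If $p=\ell(\Lambda)$, the same two bounds hold directly, since every site is sampled and $\calM_\Lambda^{(p)}$ is given by the full sum. Combining them with Lemma \ref{lem:approx}, for rational cubes and rational $\epsilon$, we conclude that $M_n/a_n\to\calM^{(p)}_\Lambda$ in probability in $\SM$. The limit is isotropic, nonzero and locally finite.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:frechet}]
A locally finite $\alpha$-Fr\'echet random sup-measure is the supremum of a Poisson process with a homogeneous intensity $\Lambda$ \cite{MS}. Its law determines $\Lambda$, so its symmetries give \eqref{eq:tail}. The first claim is then Theorem \ref{thm:converse} with $p=1$.

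The stated condition is equivalent to $\ell^*(d,\theta)=1$, and under it the two bounds in \eqref{eq:sandwich} coincide. If it fails, Section \ref{sec:basic} provides a $\Lambda$ with $\ell(\Lambda)\ge2$. Then $\calM_\Lambda^{\rm a}\ne\calM_\Lambda^{(1)}$ with positive probability. So $\calM_\Lambda^{\rm a}$ is a limit by Theorem \ref{thm:converse}, and it is not $\alpha$-Fr\'echet by Lemma \ref{lem:identify}.
\end{proof}

\section{Examples}\label{sec:example}
Each fractal below gives, through the Choquet case, a stationary self-similar CRSM with aggregations. Its \emph{order} is the corresponding $\ell(\Lambda)$.

\subsection{Flats and scale mixtures}\label{sec:basic}
For integer $\theta\le d$, the isometry-invariant measure on affine subspaces of codimension $\theta$ is a full $\theta$-fractal with flats. Its order is $\lfloor d/\theta\rfloor$. For $\theta=d$ it gives the independently scattered sup-measure. For $d=2$ and $\theta=1$ it gives Poisson lines, which do aggregate at the critical index.

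Now let $\theta<\theta'<d$, and let $A$ be a self-similar Cantor set of dimension $d-\theta'$. Put $\Xi=O(U+A+\Z^d)$, with $O$ and $U$ independent and uniform on $SO(d)$ and $[0,1]^d$. This set hits a cube of side $r$ with probability at most $C\min(1,r^{\theta'})$. Hence
\[
\nu=\int_0^\infty\proba(\lambda\Xi\in\cdot)\,\lambda^{\theta-1}d\lambda
\]
is a $\theta$-fractal with $\dim\nu=d-\theta'$ and no flats. For $\theta'$ close to $\theta$, Theorem \ref{thm:inter} shows that its order is $\lceil d/\theta\rceil-1$. Together with the first example, this shows that $\ell^*(d,\theta)$ is always attained.

\subsection{Level sets of self-similar processes}
Let $\{Y_t\}_{t\in\R}$ be a nonzero, continuous, real $H$-self-similar process with stationary increments, where $0<H<1$ and $\esp\max_{[0,1]}|Y|<\infty$. Under $\Q=\proba\otimes\Leb(dy)$ put $\calR=\{t:Y_t=y\}$. The process $Y-y$ is stationary under $\Q$, and $\Q(\calR\cap K\ne\emptyset)=\esp\Leb(Y(K))$ for compact $K$. Together with self-similarity, this shows that the law of $\calR$ on $\{\calR\neq\emptyset\}$ is an $H$-fractal. It has no flats, since $H$ is not an integer.

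If $Y$ has a local time, then the local time $L$ at level $y$ is carried by $\calR$, has Lebesgue intensity under $\Q$, and satisfies \eqref{eq:Lscale} with $\theta=H$. By Lemma \ref{lem:palm}(ii) and the mass distribution principle, the fractal is full. Its order is therefore $\lceil1/H\rceil-1$. A local time exists whenever $Y_1$ has a density bounded near zero \cite[Section 21]{GH}.

Brownian motion gives the shifted $1/2$-stable regenerative set, and fractional Brownian motion gives every $H$. Another example is the height at the origin of the KPZ fixed point started from two-sided Brownian motion. It is $1/3$-self-similar with stationary increments \cite{MQR}. Its marginal is, up to scale, the Baik--Rains law \cite{BR}, which has a continuous density and all moments; Kolmogorov's criterion then gives the required continuity and integrability. For this critical example, pairs aggregate and triples do not.

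For independent copies, the identity above and Theorem \ref{thm:inter} extend L\'evy's theorem that planar Brownian motion has zero area.
\begin{Coro}
Let $Y^1,\dots,Y^\ell$ be independent processes as in the first paragraph, with indices $H_1,\dots,H_\ell$. If $\sum_iH_i\ge1$, then the range of $(Y^1,\dots,Y^\ell)$ almost surely has zero Lebesgue measure. If $\sum_iH_i<1$ and each $Y^i$ has a local time, the range has positive measure with positive probability.
\end{Coro}

\subsection{Horocycle flows}
Let $\mathsf G$ be a non-elementary convex cocompact subgroup of $PSL_2(\R)$, with limit set $\mathsf L\subset\R\cup\{\infty\}$ of dimension $\delta<1$. The similarities of $\R$ act on $\mathsf G\backslash PSL_2(\R)$ by right multiplication. Translations give the horocycle flow and dilations give the geodesic flow. The Burger--Roblin measure $m$ \cite{Bur,Rob} is a Radon measure carried by $\{\mathsf Gh:h(\infty)\in\mathsf L\}$. It is preserved by translations and multiplied by a constant under each dilation. On this set define
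\[
\calR(\mathsf Gh)=h^{-1}(\mathsf L)\cap\R,\qquad\text{so that}\qquad\calR(\mathsf Ghg)=g^{-1}\calR(\mathsf Gh).
\]
By convex cocompactness, $A=\{\calR\cap[-1,1]\ne\emptyset\}$ is compact. So the law $\nu$ of $\calR$ satisfies \eqref{eq:fractal} for some real $\theta$. By \cite{Sul}, $\calH^\delta$ is positive and finite on $\mathsf L$ for the spherical metric. Thus $\nu[\calH^\delta(\calR\cap[0,r])]$ is positive and finite. It is proportional to $r$ by stationarity and to $r^{\theta+\delta}$ by scaling. Hence $\theta=1-\delta$, and $\nu$ is full.

Let $T$ be the time-one map of the horocycle flow, and let $Z$ be an S$\alpha$S random measure with control measure $m$. Up to a constant,
\[
X_k=\int{\bf 1}_A\circ T^k\,dZ,\qquad k\in\Z,
\]
is the sequence \eqref{eq:construction} with $I=\{0\}$. So $n^{-(1-\delta)/\alpha}M_n$ converges to a CRSM with aggregations built from M\"obius images of $\mathsf L$. Its order is $\lceil1/(1-\delta)\rceil-1$, and it is Fr\'echet if and only if $\delta\le1/2$. This limit is not one of those in \cite{SW}, because $\calH^\delta(\calR)>0$ whereas a $\delta$-stable regenerative set is $\calH^\delta$-null \cite{TW}.

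\subsection{The symmetries are needed}\label{sec:counter}
\subsubsection*{Without dilation invariance}
Let $A=\{\sum_{i\ge1}e_i4^{-i}:e_i\in\{0,1\}\}$ and $\calR=U+qA$, with $U$ and $q$ independent and uniform on $[0,1/3]$ and $\{1,2\}$. This set hits an interval of length $r$ with probability at most $Cr^{1/2}$. Since $A-2A=[-2/3,1/3]$, two independent copies meet with probability at least $1/2$. Discretized as in Remark \ref{rem:main}(iii), it satisfies \cite[Assumption 3.1]{Wang} with $c_0=1/2$. So the conclusion of \cite[Remark 3.3(ii)]{Wang}, which is argued there for $\ell>1/c_0$, can fail at $\ell=1/c_0$.

There is also a stationary version. Let $A_j=\{\sum_{0\le i<j}e_i4^i:e_i\in\{0,1\}\}$. For $q=1,2$, let $\mu_q$ be a vague limit point, on nonempty subsets of $\Z$, of $2^{-j}\sum_{v\in\Z}\delta_{v+qA_j}$. These measures are shift-invariant, with $\mu_q(0\in R)=1$ and $\mu_q(R\cap[1,n]\ne\emptyset)\le C\sqrt n$. By uniqueness of base-$4$ expansions, a translate of $A_j$ and a translate of $2A_{j'}$ share at most one point. Hence
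\[
(\mu_1\otimes\mu_2)(R_1\cap R_2\cap[1,n]\ne\emptyset)=n.
\]
Let $X$ have as L\'evy measure the image of $\alpha|u|^{-\alpha-1}du\otimes(\mu_1+\mu_2)$ under $(u,R)\mapsto u{\bf 1}_R$, and let $a_n=n^{1/(2\alpha)}$. Then \eqref{eq:bounded} holds. With probability bounded below, exactly two points of $\Pi_n$ exceed $3/2$ on $[-1,2]$, both stay below $2$, and they meet in $[0,1]$. By Lemma \ref{lem:approx}, every subsequential limit has $\calM([0,1])\ge5/2$ and $\sup_jf_j((-1,2))\le2$ with positive probability. By Lemma \ref{lem:identify}, none is $\alpha$-Fr\'echet.

\subsubsection*{Without rotation invariance}
Let $Y$ be a two-sided symmetric Cauchy process, and let $\calR\subset\R^2$ be the closure of the graph of $Y-y$ under $\proba\otimes\Leb(dy)$. It hits the unit square with finite measure, because $Y$ has a Poisson number of jumps larger than $1$ on $[0,1]$ and the remainder has an integrable supremum. It satisfies \eqref{eq:fractal} with $\theta=1$ for translations and dilations, and it contains no line. Yet it meets a vertical unit segment with positive measure. So Theorem \ref{thm:inter}(i) requires isotropy.

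\end{document}
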